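\documentclass[12pt]{amsart}

\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\w}{\widetilde}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\sgn}{\operatorname{sign}}
\newcommand{\rk}{\operatorname{rank}}
\newcommand{\OS}{\Omega^{\mathrm{spin}}}
\newcommand{\OC}{\Omega^{\mathrm{spin}^c}}

\begin{document}

\title[$5$-manifolds with free fundamental group]{On the Kreck--Su classification of $5$-manifolds with free fundamental group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a simpler proof of the theorem of Kreck and Su that oriented $5$-manifolds with free $\pi_1$ and torsion free $\pi_2$ are determined by their generalized Milnor pairing. It covers smooth and topological manifolds, the bounded case, and the realization of isomorphisms. The obstruction theory of modified surgery and Cappell's computation of the $L$-groups of free groups are replaced by an elementary induction on matrices. The topological case is treated with a smooth bordism.
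\end{abstract}

\maketitle

\section{Introduction}

By the work of Smale \cite{Smale} and Barden \cite{Barden}, a closed simply connected $5$-manifold with torsion free $\pi_2$ is determined by $\pi_2$ and $w_2$. Free fundamental groups are a natural next case. They arise from simple boundary links in $S^5$ and from bundles over the circle with simply connected fibre. The universal cover then has homology in degree $4$, so the cup product of its $2$-dimensional classes is a further invariant. Together with $\pi_1$, $\pi_2$ and $w_2$ it forms the \emph{generalized Milnor pairing}, whose definition we recall in section 2. After treating a special case in \cite{KS14}, Kreck and Su proved the following.

\begin{theorem}[{\cite[Theorem 1]{KS}}]\label{main}
Consider compact oriented smooth (topological) $5$-manifolds with $\pi_1$ free of rank $n$ and $\pi_2$ torsion free, which are either closed or bounded by $n$ copies of $S^1\times S^3$ whose circles generate $\pi_1$. Two of them are orientation-preservingly diffeomorphic (homeomorphic) precisely when their (topological) generalized Milnor pairings are isomorphic.
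\end{theorem}

They also showed that every isomorphism of the pairings is realized \cite[Theorem 4]{KS}. It is this stronger statement that we prove (Theorem \ref{strong}).

\smallskip

The proof in \cite{KS} is the only one known to us. It constructs a bordism over the normal $2$-type and applies the main theorem of modified surgery \cite{Kreck}, which gives an obstruction in the monoid $l_6(F_n)$, where $F_n$ is the free group. The obstruction lies in $L_6(F_n)$. This group is $\Z/2$ by a theorem of Cappell \cite{Cappell1}, which rests on his splitting theorem \cite{Cappell2}, and the remaining Arf invariant is removed by changing the bordism. We replace all of this by the Whitney trick and the following statement about matrices.

\begin{theorem}\label{algebra}
Every nonsingular skew-hermitian form on a finitely generated free $\Z[F_n]$-module becomes a sum of hyperbolic planes after hyperbolic planes are added to it.
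\end{theorem}

Theorem \ref{algebra} follows from Cappell's computation. Our point is that it has a direct proof by linear algebra over $\Z$: one makes the matrix linear in the generators and looks at a longest word in a column of its inverse.

\smallskip

The construction of the bordism can be simplified as well. We glue the two manifolds along $\#_n\,S^1\times S^3$, which treats the closed and the bounded case at once. The Kirby--Siebenmann invariants of the two halves cancel, so the union is smoothable even when the given manifolds are not. Hence we need neither hypersurfaces in topological $5$-manifolds nor the bordism of topological $4$-manifolds. Finally, a comparison with spin$^c$ bordism makes it unnecessary to compute differentials in a spectral sequence.

\begin{remark}
The plan of finding a bordism over a Postnikov stage and improving it to an $h$-cobordism is Kreck's \cite{Kreck}, as is the use of the intersection form on $\pi_3$ of the bordism. From \cite{KS} we keep the Wang sequence and the reduction to finitely generated subgroups of $\pi_2$. The conclusion of Lemma \ref{bordism} is obtained there by a different method. Lemma \ref{signature} is a variant of an argument of Novikov \cite{Novikov} and takes the place of \cite[Lemma 2]{KS}. We split off copies of $S^3\times S^3$ as in \cite{Wall6}. The first step in the proof of Theorem \ref{algebra} is Higman's linearization trick \cite{Higman}. Arguments with extremal words are familiar for free group rings (see e.g.\ \cite{Hog}), and ours is modelled on the exchange of handles across a hypersurface in \cite{BL, Cappell2}. For Laurent polynomial rings in which $2$ is invertible, a direct computation of the Witt group is given in \cite{OP}.
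\end{remark}

\begin{remark}\label{tools}
Besides basic algebraic topology, surgery below the middle dimension and the Whitney trick \cite[\S\S1, 2, 5]{Wall}, we use the following classical results.
\begin{enumerate}
\item[(a)] $\OS_4=\Z$, $\OS_5=0$, and $\OC_j=\Z,0,\Z,0,\Z^2,0$ for $j=0,\dots,5$ \cite[Chapter XI]{Stong}.
\item[(b)] A compact smooth or topological $6$-dimensional $h$-cobordism rel boundary with free fundamental group is a product rel boundary. This is the $s$-cobordism theorem (\cite{Kervaire}, \cite[Essay III]{KiSi}) together with $Wh(F_n)=0$ \cite{Stallings}.
\item[(c)] A compact topological manifold has the homotopy type of a finite complex. A closed topological $5$-manifold with vanishing Kirby--Siebenmann invariant is smoothable \cite[Essays III--V]{KiSi}.
\end{enumerate}
\end{remark}

Section 2 contains the definitions and the precise statement. Theorem \ref{algebra} is proved in section 3 and the classification in section 4. The Appendix checks that the Kirby--Siebenmann invariant is well defined in the bounded case.

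\section{The invariant and the precise form of the theorem}

Let $M$ be a connected manifold as in Theorem \ref{main}, with universal cover $\w M$, and put $\pi=\pi_1(M)$. We write $A^*=\Hom_{\Z}(A,\Q)$. In the bounded case the hypothesis means that the boundary circles generate $\pi$ when they are joined to the base point by suitable arcs. They then form a basis, so the components of $\partial\w M$ are copies of $\R\times S^3$. In both cases
\begin{gather*}
\pi_2(M)^*=H^2(\w M;\Q)=H^2(\w M,\partial\w M;\Q),\\
H^1(B\pi;\Q[\pi])=H^1(M;\Q[\pi])=H^1_c(\w M;\Q).
\end{gather*}
We define $b_M\colon\pi_2(M)^*\times\pi_2(M)^*\to H^1(B\pi;\Q[\pi])^*$ by
\begin{equation}\label{pairing}
b_M(u,v)(\xi)=\langle u\cup v\cup\xi,[\w M,\partial\w M]\rangle .
\end{equation}
Thus $b_M(u,v)$ is the class $u\cup v\in H^4(\w M,\partial\w M;\Q)$, read through Poincar\'e duality. The \emph{generalized Milnor pairing} of $M$ consists of $\pi$, the $\Z[\pi]$-module $\pi_2(M)$, the form $b_M$ and the homomorphism $w_2(\w M)\colon\pi_2(M)\to\Z/2$. Its topological version includes the Kirby--Siebenmann invariant
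$$KS(M)\in H^4(M,\partial M;\Z/2)\cong H_1(\pi;\Z/2),$$
taken relative to the standard smooth structure on the copies of $S^1\times S^3$. It does not depend on how these are parametrized (see the Appendix).

An \emph{isomorphism} between the pairings of $M_0$ and $M_1$ is a pair of isomorphisms $\alpha\colon\pi_1(M_0)\to\pi_1(M_1)$ and $\beta\colon\pi_2(M_0)\to\pi_2(M_1)$ which respects the module structures, $b$, $w_2$ and, in the topological case, $KS$. In the bounded case one requires, as in \cite{KS}, that $\alpha$ comes from an identification of the boundaries. This means that there is an orientation-preserving diffeomorphism (homeomorphism) $h\colon\partial M_0\to\partial M_1$ such that $\alpha$ takes the conjugacy class of each boundary circle $c$ to that of $h(c)$. We call such an $h$ \emph{compatible} with $\alpha$.

\begin{theorem}\label{strong}
Let $M_0$ and $M_1$ be smooth (topological) manifolds as in Theorem \ref{main}. Every isomorphism $(\alpha,\beta)$ of their (topological) generalized Milnor pairings is induced by an orientation-preserving diffeomorphism (homeomorphism) $M_0\to M_1$. In the bounded case it can be chosen to extend any given $h$ compatible with $\alpha$.
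\end{theorem}

The pairing is natural, so Theorem \ref{strong} implies Theorem \ref{main}.

\section{Proof of Theorem \ref{algebra}}

Let $\Lambda=\Z[F_n]$, with the involution $\bar g=g^{-1}$, and let $\dagger$ denote the conjugate transpose. We regard a form as an invertible matrix $Q=-Q^\dagger$, which pairs columns $x,y\in\Lambda^m$ to $x^\dagger Qy$. Matrices and vectors with entries in $\Z$ are called \emph{constant}. For rows $a,b$ put
$$a\wedge b=a^\dagger b-b^\dagger a ,$$
so that $ga\wedge gb=a\wedge b=-b\wedge a$ for $g\in F_n$. The hyperbolic plane is $p\wedge q$, where $p,q$ are the coordinate rows of $\Lambda^2$. Since $F_n$ has no element of order $2$, every $d\in\Lambda$ with $\bar d=-d$ can be written as $c-\bar c$.

Write $Q\sim Q'$ if the two forms become isometric after adding some number of hyperbolic planes to each. We use a single move. If $a,b$ are rows of length $m$, $g\in F_n$, and $p,q$ are two new coordinates, then
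\begin{equation}\label{move}
Q\ \sim\ Q-(gp+a)\wedge(q+b),
\end{equation}
where old vectors and matrices are extended by zero. Indeed, the old coordinates together with $gp+a$ and $q+b$ form a coordinate system on $\Lambda^{m+2}$.

\begin{proof}[Proof of Theorem \ref{algebra}]
\emph{Step 1: linearization.} The matrix $Q$ is a sum of terms $a\wedge gb$ with $a,b$ constant. If $g$ has length at least $2$, such a term equals $g_1a\wedge g_2b$ with $g_1,g_2$ shorter than $g$. Subtracting $(p+g_1a)\wedge(q+g_2b)$ replaces it by $q\wedge p+q\wedge g_1a-p\wedge g_2b$. So by \eqref{move} we may assume that $Q$ is \emph{linear}:
$$Q=C+\sum_t tB_t,\qquad C^\dagger=-C,\quad B_{t^{-1}}=-B_t^\dagger .$$
Here $t$ runs through the free generators and their inverses, and $C$ and the $B_t$ are constant. We use induction on $r(Q)=\sum_t\rk B_t$. If $r(Q)=0$, then $Q$ is a unimodular alternating form over $\Z$ and has a symplectic basis. Suppose that $r(Q)>0$.

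\smallskip

\emph{Step 2: a longest word.} As $Q$ is not constant, some column $z=\sum_g z_g\,g$ of $Q^{-1}$, with $z_g\in\Z^m$, is not constant. But $Qz$ is constant, so
$$Cz_h+\sum_tB_tz_{t^{-1}h}=0\qquad\text{for all }h\ne1 .$$
Let $g\neq 1$ be a longest reduced word with $z_g\ne0$, let $s$ be its first letter, and put $x=z_g$ and $y=z_{s^{-1}g}$. Taking $h=tg$ with $t\ne s^{-1}$, and then $h=g$, we get
\begin{equation}\label{extremal}
B_tx=0\quad(t\ne s^{-1}),\qquad Cx=-B_sy .
\end{equation}
In particular $B_sx=0$ and $x^\dagger B_sy=-x^\dagger Cx=0$.

\smallskip

\emph{Step 3: we may assume that also $B_{s^{-1}}x=0$.} Suppose not, so that $x^\dagger B_s\ne0$. The subgroup of $\Z^m$ generated by the columns of $B_s$ has a basis $a_1^\dagger,\dots,a_k^\dagger$ with $a_1x\ne0$ and $a_ix=0$ for $i>1$. Write $B_s=\sum_i a_i^\dagger b_i$ with constant rows $b_i$, and put $a=a_1$, $b=b_1$. Then $x^\dagger B_s=(ax)\,b$, and the last two equations of Step 2 give $bx=0$ and $by=0$.

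The form $Q'=Q-(sp+a)\wedge(q+sb)$ is linear and $Q'\sim Q$. It has
$$B'_s=B_s-a^\dagger b+q^\dagger p,\qquad C'=C+b\wedge p+q\wedge a,$$
and $B'_t=B_t$ for $t\ne s^{\pm1}$. Hence $r(Q')=r(Q)$. Since $p$, $q$ and $b$ vanish on $x$ and $y$, we find $B'_sx=0$, $x^\dagger B'_s=0$ and
$$C'x=Cx+(ax)\,q^\dagger=-B'_s\bigl(y-(ax)\,p^\dagger\bigr).$$
So we replace $Q$ by $Q'$ and $y$ by $y-(ax)\,p^\dagger$. Then \eqref{extremal} still holds, and $B_tx=0$ for all $t$.

\smallskip

\emph{Step 4: splitting off a plane.} Now $Qx=-B_sy$ is a nonzero constant column, and $x^\dagger Qx=0$. Dividing $x$ and $y$ by an integer, we may take $x\in\Z^m$ primitive and $y\in\Q^m$. Since $Q$ is invertible, there is an $x'\in\Lambda^m$ with $x^\dagger Qx'=1$. If $(x')^\dagger Qx'=c-\bar c$, then $x$ and $x'+xc$ span a hyperbolic plane. Its orthogonal complement is isometric to $x^\perp/x\Lambda$. We have $x^\perp=L\otimes\Lambda$, where
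$$L=\{v\in\Z^m : v^\dagger B_sy=0\}.$$
Write $L=\Z x\oplus L'$. Then $Q\sim Q''$, the restriction of $Q$ to $L'\otimes\Lambda$. This form is nonsingular and linear, and no $B_t$ gains rank under restriction. The rank of $B_s$ drops, because the rows $v^\dagger B_s$ with $v\in L$ all annihilate $y$, while $B_sy\ne0$. Thus $r(Q'')<r(Q)$, which completes the induction.
\end{proof}

\section{Proof of Theorem \ref{strong}}

We need three lemmas. The first two will produce a bordism, and the third will turn it into an $h$-cobordism. A subspace is called \emph{isotropic} if the form under consideration vanishes identically on it.

\begin{lemma}\label{signature}
Let $Z=Z_-\cup_VZ_+$ be an oriented smooth $5$-manifold, not necessarily compact, divided by a closed $4$-manifold $V=\partial Z_-$. If $H^2(Z;\Q)$ is the sum of two subspaces which are isotropic for the cup product, then $\sgn V=0$.
\end{lemma}

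\begin{proof}
We use rational coefficients. A finite-dimensional symmetric form spanned by two isotropic subspaces has signature $0$: modulo the radical neither has more than half the dimension, so both have exactly half.

This applies to the image $U$ of $H^2(Z)\to H^2(V)$. It also applies to $U^\perp$, which is Poincar\'e dual to the kernel of $H_2(V)\to H_2(Z)$. Indeed, by Mayer--Vietoris this kernel is the sum of the kernels of $H_2(V)\to H_2(Z_\pm)$, and these are isotropic because $V$ bounds $Z_\pm$. Finally $I=U\cap U^\perp$ is isotropic, and $I^\perp/I$ is the orthogonal sum of $U/I$ and $U^\perp/I$. So $\sgn V=\sgn U+\sgn U^\perp=0$.
\end{proof}

For a space $P$ and a class $w\in H^2(P;\Z/2)$, let $B(P,w)$ be the homotopy fibre of $w_2-w\colon BSO\times P\to K(\Z/2,2)$. Let $\Omega_j(P,w)$ be the bordism group of closed smooth $j$-manifolds with a lift of the normal Gauss map to $B(P,w)$. The projection $B(P,w)\to P$ has fibre $BSpin$, so it is an isomorphism on $\pi_1$ and $\pi_2$.

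\begin{lemma}\label{bordism}
Let $K=K(A,2)$ with $A$ torsion free, and let $w\in H^2(K;\Z/2)$. Then $\Omega_5(K,w)=0$. A class $[V]\in\Omega_4(K,w)$ is zero if $\sgn V=0$ and $\langle u\cup v,[V]\rangle=0$ for all $u,v\in H^2(K;\Q)$.
\end{lemma}

\begin{proof}
We can take $K$ to be the union of the complexes $K(G,2)$ with $G\subset A$ finitely generated. A compact manifold maps into one of these, and $A^*\to G^*$ is onto. So we may assume that $K=K_k=(\mathbb{CP}^\infty)^k$ and, after a change of basis, that $w$ is zero or the generator of one factor. Then $\Omega_j(K,w)$ is $\OS_j(K_k)$ or $\OC_j(K_{k-1})$ respectively.

The cells of $K_k$ have even dimension. By Remark \ref{tools}(a) and induction over the skeleta, $\OC_j(K_k)$ is zero for $j=3,5$ and torsion free for $j=2,4$. Next, $K_{k-1}$ is a retract of $K_k$, and $K_k/K_{k-1}$ is the Thom space of the Hopf line bundle over $K_{k-1}\times\mathbb{CP}^\infty$. This gives the standard splitting
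$$\OS_j(K_k)\cong\OS_j(K_{k-1})\oplus\OC_{j-2}(K_{k-1}).$$
So in both cases $\Omega_5(K,w)=0$ and $\Omega_4(K,w)$ is torsion free. The latter group is therefore detected by rational characteristic numbers. These are spanned by $p_1=3\sgn$ and the numbers $\langle u\cup v,[V]\rangle$.
\end{proof}

\begin{lemma}\label{hcob}
Let $W$ be a compact connected oriented smooth $6$-manifold with $\pi_1(W)=F_n$. Suppose that $\partial W$ is the union of two compact connected topological manifolds $N_0$, $N_1$ along their common boundary, and that both inclusions $N_j\to W$ are isomorphisms on $\pi_1$ and $\pi_2$. Then
$$W\,\#\,k(S^3\times S^3)=W'\,\#\,l(S^3\times S^3)$$
for some $k,l$ and a smooth manifold $W'$ for which both inclusions $N_j\to W'$ are homotopy equivalences.
\end{lemma}

\begin{proof}
The pairs $(W,N_j)$ are $2$-connected. By duality their homology and cohomology, with any coefficients, are concentrated in degree $3$. So the modules $H_3(W,N_j;\Lambda)$ are finitely generated and stably free, and the intersection pairing
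$$H_3(W,N_0;\Lambda)\times H_3(W,N_1;\Lambda)\to\Lambda$$
is nonsingular \cite[\S2]{Wall}. The maps $\pi_3(W)\to\pi_3(W,N_j)=H_3(W,N_j;\Lambda)$ are onto, since $\pi_2(N_j)\to\pi_2(W)$ is injective. Hence the kernel of each is the radical of the skew-hermitian intersection form $\lambda$ on $\pi_3(W)$, and $\lambda$ induces a nonsingular form on
$$H=\pi_3(W)/\mathrm{rad}\,\lambda\cong H_3(W,N_j;\Lambda).$$
A connected sum with $S^3\times S^3$ adds a hyperbolic plane to $H$. So we may assume that $H$ is free and then, by Theorem \ref{algebra}, that it has a hyperbolic basis $e_1,f_1,\dots,e_l,f_l$.

Represent this basis by immersed $3$-spheres in general position in the interior of $W$. Their normal bundles are trivial, as $\pi_2(SO(3))=0$. For one such sphere, order the two sheets at each double point. The double point then has a label $\pm g$ with $g\in F_n$, and the other order gives $\mp g^{-1}$. The sum $\mu$ of the labels satisfies $\mu-\bar\mu=0$, because $\mu-\bar\mu$ is the value of $\lambda$ on the sphere with itself \cite[Theorem 5.2]{Wall}. Since $g\ne g^{-1}$ for $g\ne1$, the orders can be chosen so that the labels with $g\ne1$ cancel in pairs. The same holds for $g=1$ after we introduce, if necessary, one local double point. This does not change the homotopy class of the sphere.

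The Whitney trick now makes the spheres embedded and disjoint, except that $e_i$ meets $f_i$ transversely in one point. A neighbourhood of each pair is a punctured $S^3\times S^3$. Replacing these neighbourhoods by discs gives $W'$. As the spheres formed a basis of $H$, we have $H_*(W',N_j;\Lambda)=0$. The fundamental group is unchanged, so $N_j\to W'$ is a homotopy equivalence.
\end{proof}

\begin{proof}[Proof of Theorem \ref{strong}]
We use $\alpha$ and $\beta$ to identify the groups $\pi_1(M_j)$ with one group $\pi=F_n$, and the modules $\pi_2(M_j)$ with one module $A$.

\smallskip

\emph{Step 1: a common piece.} If $M_0$ is closed, let $R\subset M_0$ consist of a disc around the base point and $n$ one-handles representing a basis of $\pi$. Otherwise let $R$ consist of such a disc, a collar of $\partial M_0$, and $n$ one-handles joining the disc to the components of the collar, along arcs which make the boundary circles a basis of $\pi$.

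There is an orientation-preserving embedding $R\to M_1$ which induces $\alpha$ and, in the bounded case, extends $h$. To obtain it, embed the disc and the collar first, and then run the handles along disjoint arcs in the homotopy classes prescribed by $\alpha$. In the bounded case such classes exist because $h$ is compatible with $\alpha$. In the topological category all handles are taken locally flat, and we give $R$ its standard smooth structure. We obtain
$$M_j=R\cup_YN_j,\qquad Y\cong\#_n\,S^1\times S^3 ,$$
and we move the base point within $R$ to $Y$. Both $Y$ and $R$ have fundamental group $\pi$ and trivial $\pi_2$. By van Kampen's theorem and the Mayer--Vietoris sequence of the universal covers, $\pi_1(N_j)=\pi$ and $\pi_2(N_j)=A$. It suffices to find a diffeomorphism (homeomorphism) $N_0\to N_1$ which is the identity on $Y$ and induces the identity of $A$, for we can extend it by the identity of $R$.

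\smallskip

\emph{Step 2: the union.} Let $X=N_0\cup_Y(-N_1)$. As before, $\pi_1(X)=\pi$ and $\pi_2(X)=A\oplus A$. Since $\w Y$ and $\w R$ are $2$-connected, with rational coefficients
$$H^2(\w M_j)=H^2(\w N_j,\w Y),\qquad H^2(\w X)=H^2(\w N_0,\w Y)\oplus H^2(\w N_1,\w Y).$$
Evaluating \eqref{pairing} on the pieces $(\w N_j,\w Y)$ gives
$$b_X\bigl((u_0,u_1),(v_0,v_1)\bigr)=b_{M_0}(u_0,v_0)-b_{M_1}(u_1,v_1).$$
As $b_{M_0}=b_{M_1}$, the subspaces $D_\pm=\{(u,\pm u):u\in A^*\}$ are isotropic for the cup product. Their sum is $H^2(\w X;\Q)$.

In the topological case, the Kirby--Siebenmann invariant of $N_j$ relative to $Y$ equals $KS(M_j)$ in $H_1(\pi;\Z/2)$, because $R$ is smooth. Hence $KS(X)=KS(M_0)+KS(M_1)=0$. By Remark \ref{tools}(c) we can choose a smooth structure on $X$. We do not need $Y$ to be a smooth submanifold for it. So from now on $X$ is smooth in both cases.

\smallskip

\emph{Step 3: a null-bordism.} Attach $3$-cells to $X$ to kill the kernel of the sum map $A\oplus A\to A$, and then higher cells to kill all $\pi_i$ with $i\ge3$. Call the result $P$. Its universal cover $K$ is a $K(A,2)$, both inclusions $N_j\to P$ induce the identity of $\pi$ and of $A$, and $H^2(K;\Q)$ restricts to $D_+$. Since the homomorphisms $w_2(\w M_j)$ agree, $w_2(X)$ vanishes on the attaching maps of the $3$-cells and extends to a class $w\in H^2(P;\Z/2)$. So $X$ represents an element of $\Omega_5(P,w)$. We claim that it is zero.

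Let $T$ be the universal cover of $B\pi=\vee_nS^1$, a tree. Then $P\simeq K\times_\pi T$, and this space is $K$ with $n$ cylinders $K\times[0,1]$ attached. The exact sequence of the pair $(K\times_\pi T,K)$ reads
$$\Omega_5(K,w)\longrightarrow\Omega_5(P,w)\longrightarrow\bigoplus_{i=1}^n\Omega_4(K,w).$$
The second map takes $[X]$ to $([V_1],\dots,[V_n])$. Here $V_i\subset\w X$ is the transverse preimage, under an equivariant map $\w X\to T$, of the midpoint of an edge over the $i$-th circle. This map is proper and the midpoint separates $T$, so $V_i$ is closed and divides $\w X$. By Step 2 and Lemma \ref{signature}, $\sgn V_i=0$. Products of classes from $H^2(K;\Q)$ vanish on $V_i$ because $D_+$ is isotropic. Lemma \ref{bordism} now gives $[V_i]=0$ and $\Omega_5(K,w)=0$, which proves the claim.

\smallskip

\emph{Step 4: conclusion.} Let $W\to B(P,w)$ be a connected smooth null-bordism of $X$. This map is onto on $\pi_1$ and $\pi_2$, since its restriction to $N_0$ is an isomorphism on these groups. By surgery below the middle dimension \cite[\S1]{Wall} we kill its kernel, first on $\pi_1$ and then on $\pi_2$. Finitely many surgeries suffice. The first kernel is normally finitely generated because $\pi$ is finitely presented. The second is isomorphic to $H_2(W,N_0;\Lambda)$, which is finitely generated because $(W,N_0)$ is by then a $1$-connected pair of finite homotopy type.

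Now $\pi_1(W)=\pi$ and $\pi_2(W)=A$, and both inclusions $N_j\to W$ induce the identity of these groups. The same is true of the manifold $W'$ given by Lemma \ref{hcob}. After thickening $Y$ to $Y\times[0,1]$, this $W'$ is a smooth (topological) $h$-cobordism rel boundary from $N_0$ to $N_1$. By Remark \ref{tools}(b) it is a product. The resulting diffeomorphism (homeomorphism) $N_0\to N_1$ is the identity on $Y$ and is homotopic rel $Y$ in $W'$ to the inclusion of $N_0$. It therefore induces the identity of $A$, as required in Step 1.
\end{proof}

\section{Appendix}

Here we justify the definition of $KS(M)$ in section 2 when $\partial M\neq\emptyset$.

\begin{lemma}
The class $KS(M)\in H_1(\pi;\Z/2)$ is independent of the homeomorphisms used to identify the boundary components with $S^1\times S^3$.
\end{lemma}

\begin{proof}
Change one identification by a homeomorphism $\varphi$ of $S^1\times S^3$. Then $KS(M)$ changes by the image of the relative invariant $\kappa\in\Z/2$ of a collar whose two ends carry the two smooth structures. Capping off both ends shows that $\kappa=KS(Z)$, where $Z=S^1\times D^4\cup_\varphi S^1\times D^4$.

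The end compactification of $\w Z$ is a union of two $5$-discs along a homeomorphism of their boundaries, so it is homeomorphic to $S^5$. Thus $\w Z$ is homeomorphic to $S^4\times\R$, and $KS(\w Z)=0$. Since $H^3(\w Z;\Z/2)=0$, the Wang sequence shows that $H^4(Z;\Z/2)\to H^4(\w Z;\Z/2)$ is injective. Hence $\kappa=0$.
\end{proof}

\end{document}
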